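\documentclass[12pt]{article}

\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\nv}{\textup{\textsf{v}}}
\newcommand{\nE}{\textup{\textsf{e}}}
\newcommand{\dens}{\textup{\textsf{d}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\title{A short proof of an upper bound on the chromatic number of graphs with no odd $K_t$ minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Norin and Song showed that graphs with no odd $K_t$ minor have chromatic number $O(t(\log t)^{\beta})$ for each $\beta>1/4$. We give a short proof of their theorem, which also covers $\beta=1/4$. Earlier proofs depend on finding small dense subgraphs in graphs with no $K_t$ minor. We replace that step by a brief greedy argument. The only results we use without proof are classical theorems of Menger, Mader, Kostochka and Thomason, and Reed and Seymour.
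\end{abstract}

\section{Introduction}

Throughout, graphs are finite and simple. A graph $G$ has \emph{an $H$ minor} if contracting some set $F$ of edges in some subgraph $G'$ of $G$ produces a copy of $H$. The minor is \emph{odd} if $F$ is a cut of $G'$, that is, if for some $W\subseteq V(G')$ it consists of all edges of $G'$ with exactly one end in $W$.

Hadwiger~\cite{Had} conjectured that $t-1$ colors suffice for graphs with no $K_t$ minor. Gerards and Seymour (see \cite[Section 6.5]{JT}) proposed a stronger statement.

\begin{conj}[Odd Hadwiger's Conjecture]\label{odd}
If $G$ has no odd $K_t$ minor, then $\chi(G)\le t-1$.
\end{conj}

K\"uhn, Sauermann, Steiner and Wigderson~\cite{KSSW} disproved Conjecture~\ref{odd} for large $t$, so the relevant question is how fast the chromatic number can grow with $t$. For ordinary minors, the best bound for several decades came from the following theorem of Kostochka and Thomason.

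\begin{thm}[\cite{Kos,Tho84}]\label{t:KT}
There is a positive integer $c$ such that, for every integer $s\ge2$, every non-null graph with minimum degree at least $cs\sqrt{\log s}$ has a $K_s$ minor.
\end{thm}

Geelen, Gerards, Reed, Seymour and Vetta~\cite{GGRSV} extended the resulting bound of $O(t\sqrt{\log t})$ colors to odd minors. Norin, Postle and Song~\cite{NPS} lowered the exponent of the logarithm for ordinary minors, and Norin and Song did the same for odd ones.

\begin{thm}[\cite{NS}]\label{t:NS}
Fix $\beta>\frac14$. Graphs with no odd $K_t$ minor have chromatic number $O(t(\log t)^\beta)$.
\end{thm}

More is known today. Steiner~\cite{Ste} showed that passing from ordinary to odd minors costs at most a factor of two. The bound for ordinary minors was improved to $O(t\log\log t)$ by Delcourt and Postle~\cite{DP}, to $O(t\log\log\log t)$ by Liu and Luo~\cite{LL}, and to $O(t)$ by Norin and Steiner~\cite{NSt}. Further proofs of the linear bound appear in~\cite{OAI,GX,PW}.

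As far as we know, every proof of Theorem~\ref{t:NS} or of a stronger bound shows along the way that a dense graph with no $K_t$ minor has a dense subgraph with few vertices. In~\cite{NS,NPS} this comes from a density increment theorem, the hardest part of the argument. In~\cite{DP} it comes from a contraction process together with an extremal theorem for unbalanced bipartite graphs~\cite{NP}. The stronger bounds need, in addition, a recursive construction of the minor.

We show that small subgraphs can be avoided altogether, and obtain a short proof of the following.

\begin{thm}\label{t:main}
For $t\ge3$, graphs with no odd $K_t$ minor have chromatic number $O(t(\log t)^{1/4})$.
\end{thm}

Theorem~\ref{t:NS} follows, since for $t\le2$ the graphs in question have no edges. The new step is Lemma~\ref{l:pack}. The other steps are streamlined versions of known arguments, which we credit as they appear and prove in full. Besides Theorem~\ref{t:KT}, we quote only Menger's theorem and Theorems~\ref{t:RS} and~\ref{t:Mader} below.

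\subsubsection*{Notation}

We write $\nv(G)$ and $\nE(G)$ for the numbers of vertices and edges of $G$, and call $\dens(G)=\nE(G)/\nv(G)$ the \emph{density} of a non-null graph $G$. We put $[n]=\{1,\ldots,n\}$. Logarithms are natural, colorings are proper, and disjoint subgraphs have no common vertex. A \emph{$k$-connected} graph has more than $k$ vertices and stays connected when fewer than $k$ vertices are deleted.

A set $X\subseteq V(G)$ is \emph{connected} if it is non-empty and the induced subgraph $G[X]$ is connected. Two disjoint sets are \emph{adjacent} if an edge joins them. An \emph{$H$-model} in $G$ is a family $(M_v)_{v\in V(H)}$ of disjoint connected sets, its \emph{branch sets}, such that $M_u$ and $M_v$ are adjacent whenever $uv\in E(H)$. Such a model exists exactly when $G$ has an $H$ minor.

A \emph{separation} of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A-B$ and $B-A$. Its \emph{order} is $|A\cap B|$. Menger's theorem says that for $Z,Y\subseteq V(G)$ there are either $k$ disjoint paths from $Z$ to $Y$, or a separation $(A,B)$ of order less than $k$ with $Z\subseteq A$ and $Y\subseteq B$. It implies that any two vertices of a $k$-connected graph are joined by $k$ internally disjoint paths.

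\section{Proof of Theorem~\ref{t:main}}\label{s:main}

As in~\cite{NPS,NS}, the plan is to find many disjoint dense subgraphs which are well connected to each other, and to assemble a clique minor from them. The assembly is Theorem~\ref{t:pieces}, whose proof is deferred to Section~\ref{s:build}.

We first dispose of parity. The following lemma and its proof are due to Steiner.

\begin{lem}[\cite{Ste}]\label{l:odd}
If $G$ has no odd $K_t$ minor, then there is a graph $H$ with no $K_t$ minor such that $\chi(G)\le2\chi(H)$.
\end{lem}

\begin{proof}
Partition $V(G)$ into sets $X_1,\ldots,X_n$, taking $X_i$ to be a maximal subset of $V(G)-(X_1\cup\dots\cup X_{i-1})$ that induces a connected bipartite graph. Mark the two sides of each $G[X_i]$ red and blue. Let $H$ be obtained from $G$ by contracting each $X_i$ to a vertex. Then $\chi(G)\le2\chi(H)$.

If $i<j$ and $v\in X_j$ has a neighbor in $X_i$, then by the maximality of $X_i$ it has both a red and a blue neighbor there. So any two adjacent parts are joined both by a red--blue edge and by a monochromatic edge. A $K_t$-model in $H$ would therefore give $t$ disjoint trees in $G$ consisting of red--blue edges, with a monochromatic edge between every two of them. In the subgraph formed by these trees and these $\binom t2$ edges, the edges of the trees form a cut, and contracting them yields $K_t$. Hence $H$ has no $K_t$ minor.
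\end{proof}

The second ingredient provides connectivity. Call $U\subseteq V(G)$ \emph{$k$-inseparable} if every separation $(A,B)$ of $G$ of order less than $k$ satisfies $U\subseteq A$ or $U\subseteq B$. The proof below is a shortened form of the precoloring argument in \cite[Lemma 2.1]{NS}; see also~\cite{GN}.

\begin{lem}\label{l:insep}
Let $k,q$ be positive integers. If $\chi(G)>q+2k$, then $G$ has a $k$-inseparable set $U$ with $\chi(G[U])>q$.
\end{lem}

\begin{proof}
We use a fixed set of $q+2k$ colors. Choose $W\subseteq V(G)$ minimal such that, for some $Z\subseteq W$ with $|Z|\le2k$, some coloring $\phi$ of $G[Z]$ does not extend to $G[W]$. This is possible, as $W=V(G)$ and $Z=\emptyset$ qualify. Let $U=W-Z$. At least $q$ colors are not used by $\phi$, so $\chi(G[U])>q$.

Suppose that $U$ is not $k$-inseparable. Restricting a separation of $G$ to $W$, we get a separation $(A,B)$ of $G[W]$ of order less than $k$ with $U\not\subseteq A$ and $U\not\subseteq B$. The sets $Z-A$ and $Z-B$ are disjoint, so we may assume $|Z-A|\le k$. As $A\cup Z\ne W$, the coloring $\phi$ extends to $G[A\cup Z]$. The vertices of $B$ now colored are those in $(A\cap B)\cup(Z-A)$, and there are at most $2k$ of them. As $B\ne W$, their coloring extends to $G[B]$. Thus $\phi$ extends to $G[W]$, a contradiction.
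\end{proof}

The third ingredient supplies the dense subgraphs. It rests on the fractional coloring theorem of Reed and Seymour, which we state in its weighted form.

\begin{thm}[\cite{RS98}]\label{t:RS}
Let $t\ge2$, let $G$ have no $K_t$ minor, and give the vertices of $G$ non-negative weights. Then some independent set of $G$ carries at least a $\frac1{2(t-1)}$ fraction of the total weight.
\end{thm}

The idea is as follows. Given some disjoint dense subgraphs, however large, we can keep almost all of their edges inside a single set $S$ that needs few colors. Then $G\setminus S$ still has large chromatic number, and so contains one more dense subgraph. We choose $S$ afresh in each round, so the loss in chromatic number does not accumulate.

Fractional colorings were used to find one dense induced bipartite subgraph by Esperet, Kang and Thomass\'e~\cite{EKT}, and to color small graphs with no $K_t$ minor in~\cite{LL,NSt,OAI,GX,PW}. We have not seen the following lemma in the literature.

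\begin{lem}\label{l:pack}
Let $t\ge2$ and $d,r\ge1$ be integers. If $G$ has no $K_t$ minor and
\[
\chi(G)>4d+\lceil4t\log(2r)\rceil,
\]
then $G$ contains $r$ disjoint subgraphs, each of density at least $d$.
\end{lem}

\begin{proof}
Let $q=\lceil4t\log(2r)\rceil$ and $\varepsilon=1/(2r)$. We show by induction on $j=0,1,\ldots,r$ that $G$ has $j$ disjoint subgraphs of density at least $2d(1-\varepsilon)^j$. This suffices, as $(1-\varepsilon)^r\ge1/2$. The case $j=0$ is trivial.

Let $H_1,\ldots,H_j$ be such subgraphs, where $j<r$. Give each $v\in V(H_i)$ the weight $\deg_{H_i}(v)/\nE(H_i)$, and give all other vertices weight zero. The total weight is $2j<2r$. Remove $q$ independent sets in turn, each obtained by applying Theorem~\ref{t:RS} to the graph that remains, and let $S$ be their union. The weight outside $S$ is at most
\[
2r\left(1-\frac1{2t}\right)^q\le2re^{-q/(2t)}\le\varepsilon.
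\]
Hence at most $\varepsilon\,\nE(H_i)$ edges of $H_i$ have an end outside $S$. So the graph $H_i'=H_i[S\cap V(H_i)]$ is non-null, and $\dens(H_i')\ge(1-\varepsilon)\dens(H_i)$.

On the other hand, $\chi(G\setminus S)\ge\chi(G)-q>4d$. Thus $G\setminus S$ has a subgraph $H'_{j+1}$ with minimum degree at least $4d$, and hence density at least $2d$. The subgraphs $H_1',\ldots,H'_{j+1}$ complete the induction step.
\end{proof}

A theorem of Mader converts density into connectivity.

\begin{thm}[\cite{Mad72}]\label{t:Mader}
For every positive integer $k$, a graph of density at least $2k$ has a $k$-connected subgraph.
\end{thm}

The last ingredient builds the minor.

\begin{thm}\label{t:pieces}
There is a positive integer $C$ with the following property. Let $t\ge3$ be an integer, $y=\lceil(\log t)^{1/4}\rceil$ and $k=Cty$. If $U$ is a $k$-inseparable set in a graph $G$, and $G[U]$ contains $y^2$ disjoint $k$-connected subgraphs, then $G$ has a $K_t$ minor.
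\end{thm}

We now put the ingredients together.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $C,y,k$ as in Theorem~\ref{t:pieces}. By Lemma~\ref{l:odd}, it is enough to show that every graph $G$ with no $K_t$ minor satisfies
\[
\chi(G)\le10k+8ty=O(t(\log t)^{1/4}).
\]
Suppose not. Lemma~\ref{l:insep} gives a $k$-inseparable set $U$ with
\[
\chi(G[U])>8k+8ty\ge8k+\lceil4t\log(2y^2)\rceil.
\]
By Lemma~\ref{l:pack}, $G[U]$ contains $y^2$ disjoint subgraphs of density at least $2k$. By Theorem~\ref{t:Mader}, each of them has a $k$-connected subgraph. So $G$ has a $K_t$ minor by Theorem~\ref{t:pieces}, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{t:pieces}}\label{s:build}

We use the construction of Norin and Song~\cite{NPS,NS}, which builds on ideas of Thomason~\cite{Tho01}. One subgraph serves as a hub, the others each contain a small clique model, and paths to the hub merge these models into a large one. The tool needed inside each subgraph is Lemma~\ref{l:knit}. Results of this kind are known~\cite{BT,Wol,NPS}, and we derive ours from two elementary lemmas.

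The first attaches prescribed vertices to a highly connected minor. It adapts a contraction argument of Robertson and Seymour~\cite{RS95} for clique minors, which Bollob\'as and Thomason~\cite{BT} extended to dense minors.

\begin{lem}\label{l:attach}
Let $l$ be a positive integer, let $G$ be an $l$-connected graph, and let $Z\subseteq V(G)$ with $|Z|=l$. If $J$ is a $2l$-connected minor of $G$, then for some $X\subseteq V(J)$ with $|X|\le l$ there is a $(J\setminus X)$-model in $G$ in which the vertices of $Z$ lie in $l$ distinct branch sets.
\end{lem}

\begin{proof}
Fix a $J$-model $(M_v)_{v\in V(J)}$ in $G$. Call a separation $(A,B)$ a \emph{barrier} if $Z\subseteq A$ and some branch set is disjoint from $A$. Since $G$ is $l$-connected and $|Z|=l$, every barrier has order at least $l$. We prove the lemma by induction on $\nv(G)$, assuming only this property in place of $l$-connectivity. Call a barrier \emph{tight} if its order is $l$.

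\medskip
\noindent($*$) If $(A,B)$ is a tight barrier, then every branch set that avoids $A\cap B$ is disjoint from $A$.
\medskip

Indeed, at most $l$ branch sets meet $A\cap B$. As $J$ is $2l$-connected, the union of the others is connected. This union avoids $A\cap B$ and meets $B-A$, so it lies in $B-A$. This proves ($*$).

The barrier $(Z,V(G))$ is tight. Choose a tight barrier $(A,B)$ with $|A|$ maximum, and let $X=\{v\in V(J):M_v\cap A\ne\emptyset\}$. By ($*$), $|X|\le l$.

Suppose first that $M_v$ is a single vertex for every $v\notin X$, and let $Y$ be the set of these vertices. Then $|Y|>l$. A separation $(A',B')$ of order less than $l$ with $Z\subseteq A'$ and $Y\subseteq B'$ would have $Y\not\subseteq A'$, and so would be a barrier. Hence, by Menger's theorem, there are $l$ disjoint paths from $Z$ to $Y$, and we may assume that each meets $Y$ only in its last vertex. Adding each path to the branch set of its last vertex gives the required model of $J\setminus X$.

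Otherwise some branch set disjoint from $A$ contains both ends of an edge $e$. Neither end is in $Z$, so $G/e$ inherits both the set $Z$ and the $J$-model. If every barrier of $G/e$ has order at least $l$, then we apply induction to $G/e$ and uncontract $e$. If not, then a barrier of $G/e$ of order less than $l$ lifts to a barrier $(A',B')$ of $G$. As its order is at least $l$, it is tight, and both ends of $e$ lie in $A'\cap B'$.

Since $\nv(J)>2l$, some branch set avoids both $A\cap B$ and $A'\cap B'$. By ($*$) it is disjoint from $A\cup A'$. Thus the separations $(A\cup A',B\cap B')$ and $(A\cap A',B\cup B')$ are barriers. Their orders sum to $|A\cap B|+|A'\cap B'|=2l$, so both are tight. But $A\cup A'$ contains $A$ and the ends of $e$, contrary to the maximality of $|A|$.
\end{proof}

The second lemma is a standard argument going back to Mader~\cite{Mad68}.

\begin{lem}\label{l:small}
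For every positive integer $l$, every $320l$-connected graph has a $40l$-connected minor with at most $320l$ vertices.
\end{lem}

\begin{proof}
The given graph has density at least $d=160l$. Among its non-null minors of density at least $d$, choose $F$ with $\nv(F)+\nE(F)$ minimum. Then $\nE(F)=d\,\nv(F)$, and $F$ has no isolated vertex. Moreover, the ends of each edge have at least $d$ common neighbors, as otherwise we could contract it. Some vertex of $F$ has degree at most $2d$. Its neighbors induce a graph with at most $320l$ vertices and minimum degree at least $d$, hence with density at least $80l$. Now apply Theorem~\ref{t:Mader}.
\end{proof}

For the rest of the paper, $c$ is the constant of Theorem~\ref{t:KT}.

\begin{lem}\label{l:knit}
Let $l,p,s$ be positive integers with $p\ge s$ and
\[
l\ge c(2s+1)\sqrt{\log(2s+1)}.
\]
Let $H$ be a $320l$-connected graph, and let $Z_1,\ldots,Z_p$ be disjoint non-empty subsets of $V(H)$ with at most $l$ vertices in total. Then $H$ has disjoint connected sets $T_1,\ldots,T_p$ such that $Z_i\subseteq T_i$ for all $i\in[p]$, and $T_1,\ldots,T_s$ are pairwise adjacent.
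\end{lem}

\begin{proof}
Extend $Z_1\cup\dots\cup Z_p$ to a set $Z$ of $l$ vertices. By Lemmas~\ref{l:small} and~\ref{l:attach}, $H$ contains a model of a $39l$-connected graph $J$ with $\nv(J)\le320l$, in which the vertices of $Z$ lie in distinct branch sets. Identify each vertex of $Z$ with the corresponding vertex of $J$. It suffices to find the required sets in $J$, since we can then replace each vertex by its branch set.

Choose $z_i\in Z_i$ for each $i\in[p]$. We join each other vertex of $Z_i$ to $z_i$ by a path in $J$ with at most $16$ internal vertices, so that the interiors of all these paths are disjoint from each other and from $Z$. This can be done greedily. Fewer than $l$ paths are needed, so the next path has to avoid at most $17l$ vertices. Deleting them leaves a $20l$-connected graph. It contains $20l$ internally disjoint paths with the desired ends, and one of these has at most $320l/(20l)=16$ internal vertices.

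Let $D_i$ consist of $z_i$ and the vertices of the paths ending at $z_i$. The sets $D_i$ are disjoint and connected, $Z_i\subseteq D_i$, and $|D_1\cup\dots\cup D_p|\le17l$. Delete from $J$ all vertices of these sets except $z_1,\ldots,z_s$. The remaining graph $J'$ is $l$-connected, and so has a $K_{2s+1}$ minor by Theorem~\ref{t:KT}. As $s\le l$ and $K_{2s+1}$ is $2s$-connected, Lemma~\ref{l:attach} applies with $s$ in place of $l$. It gives disjoint, pairwise adjacent, connected sets $M_1,\ldots,M_s$ in $J'$ with $z_i\in M_i$. Take $T_i=D_i\cup M_i$ for $i\le s$, and $T_i=D_i$ for $i>s$.
\end{proof}

It remains to carry out the construction.

\begin{proof}[Proof of Theorem~\ref{t:pieces}]
We take $C=6400c$. Note that $2\le y\le t$. Let
\[
x=\lceil t/y\rceil,\qquad s=2x,\qquad r=\binom y2,\qquad l=20cty,
\]
so that $k=320l$. Since $x\le2t/y$, we have $rs\le2ty\le l/2$ and $2s+1\le10t/y\le t^3$. Hence
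\[
c(2s+1)\sqrt{\log(2s+1)}\le c\cdot\frac{10t}{y}\cdot2y^2=l.
\]
So Lemma~\ref{l:knit} is available, with these $l$ and $s$, in every $k$-connected graph.

Let $H_0,H_1,\ldots,H_r$ be disjoint $k$-connected subgraphs of $G[U]$; they exist as $r+1\le y^2$. For each $i\in[r]$ choose a set $Y_i$ of $s$ vertices of $H_i$, and let $Y=Y_1\cup\dots\cup Y_r$. Suppose that a separation $(A,B)$ of order less than $rs$ has $V(H_0)\subseteq A$ and $Y\subseteq B$. As $U$ is $k$-inseparable, $A\cap B$ contains $Y$ or $V(H_0)$, and both of these have at least $rs$ vertices, a contradiction. So by Menger's theorem there are $rs$ disjoint paths from $V(H_0)$ to $Y$, each meeting $H_0$ only in its first vertex. Let $\mc P_i$ consist of the $s$ paths that end in $Y_i$.

For $i=1,\ldots,r$ in turn, we modify the paths as follows, keeping their names. For each path $P$ that currently meets $H_i$, let $a_P$ and $b_P$ be its first and last vertices in $H_i$, which may coincide. Apply Lemma~\ref{l:knit} in $H_i$ to the sets $\{a_P,b_P\}$, listing those with $P\in\mc P_i$ first. We obtain disjoint connected sets $T_P\supseteq\{a_P,b_P\}$ in $H_i$, of which those with $P\in\mc P_i$ are pairwise adjacent.
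\begin{itemize}
\item If $P\in\mc P_i$, discard the part of $P$ after $a_P$, and put $M_P=T_P$.
\item If $P\notin\mc P_i$, replace the part of $P$ between $a_P$ and $b_P$ by a path in $H_i[T_P]$ with the same ends.
\end{itemize}
After this step the paths are still disjoint. Each $P\in\mc P_i$ ends in $M_P$, and $M_P$ meets no other path. The step adds only vertices of $H_i$ to the paths, and it changes no first vertex, and no last vertex of a path outside $\mc P_i$. So it preserves what the earlier steps achieved.

When all steps are done, let $N_P=V(P)\cup M_P$ for each path $P$. These sets are disjoint and connected, and $N_P$ meets $H_0$ exactly in the first vertex of $P$. For each $i\in[r]$, the sets $N_P$ with $P\in\mc P_i$ are pairwise adjacent.

Finally, match the families $\mc P_1,\ldots,\mc P_r$ with the two-element subsets of $[y]$. If $\mc P_i$ is matched with $\{a,b\}$, label its $2x$ paths bijectively by the elements of $\{a,b\}\times[x]$. Any two labels in $[y]\times[x]$ then occur together in some family. For each label $\lambda$, let $Z_\lambda$ be the set of first vertices of the paths labeled $\lambda$. These $xy\ge s$ sets are disjoint and non-empty, and have $rs\le l$ vertices in total. By Lemma~\ref{l:knit}, they extend to disjoint connected sets $T_\lambda$ in $H_0$. The sets
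\[
T_\lambda\cup\bigcup_{P\text{ labeled }\lambda}N_P\qquad(\lambda\in[y]\times[x])
\]
are disjoint, connected and pairwise adjacent. They form a $K_{xy}$-model in $G$, and $xy\ge t$.
\end{proof}

\end{document}
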